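\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\So}{\mathbb{S}^1}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\vhi}{\varphi}
\newcommand{\pt}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\sm}{\setminus}
\newcommand{\un}{\mathbf{1}}
\newcommand{\loc}{_{\mathrm{loc}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
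\DeclareMathOperator{\rot}{\widehat{curl}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Unoriented zero-states and triangles]{Zero-states of unoriented Aviles--Giga functionals via an index formula on triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldman, Merlet, Pegon and Serfaty proved that the zero-states of the unoriented Aviles--Giga functional are locally Lipschitz outside a locally finite set of vortices and disclinations of degree $1/2$. We give a short, self-contained proof of this theorem. It rests on a distribution which depends linearly on $u\otimes u$ and whose integral over almost every triangle is an integer. Plancherel's identity shows that this distribution is a measure, and its atoms are the singular points. The argument needs no preliminary Sobolev estimate, no Ginzburg--Landau theory and no lifting theorem.

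We also give a short proof of the companion compactness theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with planar line fields which solve the eikonal equation without producing entropy. We begin with the oriented situation. The Aviles--Giga energy of a curl-free field $u:\Om\subset\R^2\to\R^2$ is
\[
\frac\eps2\int_\Om|\nb u|^2+\frac1{2\eps}\int_\Om(1-|u|^2)^2 .
\]
As $\eps\downarrow0$, families of bounded energy are strongly compact \cite{AdLM99,DKMO01}. Their limits satisfy $|u|=1$ and $\curl u=0$, and the energy bounds the divergence of certain nonlinear functions of $u$, the \emph{entropies} \cite{JK00,DKMO01}. When all these divergences vanish, $u$ is called a \emph{zero-state}. Jabin, Otto and Perthame \cite{JOP02} deduced from a kinetic formulation that the characteristic lines of a zero-state cross only at isolated vortices.

In models of stripe patterns, $u$ and $-u$ describe the same state. Accordingly, Goldman, Merlet, Pegon and Serfaty \cite{GMPS24} study the energy
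\[
E_\eps(u):=\frac\eps2\int_\Om|\nb_a u|^2+\frac1{2\eps}\int_\Om(1-|u|^2)^2
\]
of the fields $u\in SBV(\Om,\R^2)$ such that $\curl_au=0$ and $u^++u^-=0$ on the jump set. The index $a$ stands for the absolutely continuous part, and $E_\eps=+\infty$ for all other fields. In this setting only the \emph{even} entropies make sense, and zero-states are defined by means of these (see Definition~\ref{def:ent}). The two main results of \cite{GMPS24} read as follows.

\begin{theorem}[Compactness]\label{thm:comp}
Let $\Om\subset\R^2$ be open with finite area, let $\eps_k\downarrow0$ and assume that $\sup_kE_{\eps_k}(u_k)<\infty$. Along a subsequence, $u_k\otimes u_k$ converges in $L^1(\Om)$ to $u\otimes u$ for some measurable $u=e^{i\te}:\Om\to\So$. For each even entropy $\Phi$, the distribution $\dv\Phi(\te)$ is a measure and
\[
|\dv\Phi(\te)|(\Om)\le C_\Phi\liminf_{k\to\infty}E_{\eps_k}(u_k).
\]
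\end{theorem}

In the next statement $\ell(x):=x+\R u(x)$, and $\rot$ is the unoriented curl recalled in \eqref{eq:rot}.

\begin{theorem}[Structure of zero-states]\label{thm:main}
Let $\Om\subset\R^2$ be open and let $u\otimes u$ be a zero-state in $\Om$. Then $u\otimes u\in W^{1,1}\loc(\Om)$ and $\rot(u\otimes u)=0$. Moreover, there is a locally finite set $S\subset\Om$ such that the following holds after a modification on a null set.
\begin{enumerate}[(i)]
\item The map $u\otimes u$ is locally Lipschitz in $\Om\sm S$.
\item For $x\in\Om\sm S$, it is constant on the connected component of $x$ in $\ell(x)\cap(\Om\sm S)$.
\item If $B_{2r}(x^0)\subset\Om$ and $B_{2r}(x^0)\cap S=\{x^0\}$, then in $B':=B_r(x^0)\sm\{x^0\}$ one of two cases occurs.
\begin{enumerate}[(a)]
\item Vortex: $u(x)=\pm\frac{x-x^0}{|x-x^0|}$ throughout $B'$.
\item Disclination: for some $\xi\in\So$, this formula holds in $B'\cap\{(x-x^0)\cdot\xi\ge0\}$, and $u\otimes u$ is Lipschitz in $B'\cap\{(x-x^0)\cdot\xi\le0\}$.
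\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} is the deeper of the two. It has since been applied to differential inclusions \cite{LLP24} and to degenerate elliptic equations \cite{LT26}, and the only proof we know of is the original one. The entropies of \cite{JOP02} are not even, so that proof takes another road. Building on \cite{Sverak93,LP18}, it establishes $W^{1,3/2}\loc$ regularity and then a sharp logarithmic estimate on finite differences. This estimate bounds the Ginzburg--Landau energy of mollifications, and the compactness theorem for Jacobians \cite{AP14} produces the set $S$. Away from $S$, a lifting theorem for Sobolev maps provides a phase, whose level sets are then analyzed.

Our purpose is to show that all these stages can be avoided. The new ingredients are the following.
\begin{enumerate}[(a)]
\item The kinetic approach does survive in the unoriented setting. One replaces the characteristic functions of \cite{JP01,JOP02} by sawtooth functions, at the price of a source term.
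\item The curl $\mu$ of the source term obeys an index formula on triangles. This formula holds for merely measurable zero-states, and it directly forbids characteristics to cross where $\mu$ is small.
\item One application of Plancherel's identity, together with the inequality $|n|\le n^2$ for $n\in\Z$, shows that $\mu$ is a measure.
\end{enumerate}
No result of \cite{GMPS24} is used. Beyond basic real analysis, the proof of Theorem~\ref{thm:main} needs only the formulas of Stokes and Plancherel.

\subsection{Main definitions and outline of the proofs}

\subsubsection*{Complex representation}
We identify $\R^2$ with $\C$ and write $\pt=\frac12(\pt_1-i\pt_2)$ and $\bar\pt=\frac12(\pt_1+i\pt_2)$. For a vector field $X$,
\begin{equation}\label{eq:dz}
2\pt X=\dv X+i\curl X.
\end{equation}
As in \cite{GMPS24}, we encode $u\otimes u$ by $v=u^2$. For unit fields $u=e^{i\te}$ we have $v=e^{2i\te}$, and $u\otimes u$ is an affine function of $v$. The angle $\te$ is just a Borel function, defined modulo $\pi$. In this notation the unoriented curl of \cite{GMPS24} is
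\begin{equation}\label{eq:rot}
\rot v:=\frac i2\Big(\frac v{|v|}\,\overline{\pt v}-\pt v\Big)\qquad\text{for }v\in W^{1,1}\loc,
\end{equation}
with the value $0$ where $v=0$. Inserting $\pt v=2u\,\pt u$ and using \eqref{eq:dz} gives
\begin{equation}\label{eq:rot2}
\rot(u^2)=(\curl u)\,u\qquad\text{for Lipschitz }u.
\end{equation}

\subsubsection*{Entropies and zero-states}
If $u=e^{i\te}$ is smooth, then $\curl u=u\cdot\nb\te$ and $\dv\Phi(\te)=\Phi'(\te)\cdot\nb\te$. Entropies are the maps $\Phi$ for which the second quantity vanishes with the first one. We use the usual equivalent form of this condition (see \cite[Section~3]{GMPS24}).

\begin{definition}\label{def:ent}
An even entropy is a smooth $\pi$-periodic map $\Phi:\R\to\R^2$ such that $\Phi'(t)\in\R e^{it}$ for every $t$. A measurable map $v=e^{2i\te}:\Om\to\So$, or the corresponding tensor $u\otimes u$, is a zero-state if $\dv\Phi(\te)=0$ in $\mathcal D'(\Om)$ for every even entropy $\Phi$.
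\end{definition}

\subsubsection*{Sketch of proof of Theorem~\ref{thm:comp}}
Here we only streamline known ideas. The entropy estimate is a compact form of the one in \cite{DKMO01}. The trigonometric entropies, and the induction on their degree, come from \cite{GMPS24}. We run this induction directly on $L^2$ norms, with the test function which proves the div-curl lemma \cite{Murat78}. Young measures and Murat's compactness lemma are then unnecessary.

\subsubsection*{Sketch of proof of Theorem~\ref{thm:main}}
Given a zero-state $v$, we introduce the distributions
\begin{equation}\label{eq:Gmu}
G:=\frac i\pi\,\pt v,\qquad\mu:=\curl G .
\end{equation}
For a smooth zero-state, $G=\nb\te/\pi$ and $\mu=0$. For the vortex $v=z/\bar z$, $\mu=2\delta_0$. We show that for almost every triangle $T\subset\Om$,
\begin{equation}\label{eq:idea}
\mu(T)=\#\{\text{vertices $x$ of $T$ such that $\ell(x)$ enters $T$}\}-1 .
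\end{equation}
This is a weak version of the Poincar\'e--Bendixson rule, which computes the index of a line field from its tangencies with a curve.

A second identity gives the $L^2$ bound $\int\mu(x+T)^2dx\le Cr^2$, locally, for suitable triangles of size $r$. Its proof splits the directions as in velocity averaging \cite{GLPS88}. It also uses the decay of $\widehat{\un_T}$ on average over rotations, a device from discrepancy theory \cite{Beck87,BCT97}. Since $\mu(x+T)$ is an integer, the same bound holds in $L^1$, and so $\mu$ is a measure.

In a disc where $|\mu|$ has mass less than $1$, the left-hand side of \eqref{eq:idea} must vanish. Two characteristics cannot cross in such a disc, because both would enter a triangle drawn around the crossing point. As in \cite{JOP02}, this yields Lipschitz regularity. Finally, (iii) is obtained by following chords which approach a singular point. This is a shortened form of the last step in \cite{GMPS24}.

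\subsection{Organization of the paper}
Section~\ref{sec:ent} bounds the entropy production by the energy. Section~\ref{sec:saw} contains the kinetic equation and the index formula. Theorem~\ref{thm:comp} is proved in Section~\ref{sec:comp} and Theorem~\ref{thm:main} in Section~\ref{sec:zero}. The proof of Theorem~\ref{thm:main} occupies Sections~\ref{sec:saw} and~\ref{sec:zero} only.

\subsection{Conventions and notation}
The dot denotes the scalar product of $\R^2$, extended bilinearly to $\C^2$, and $\curl X=\pt_1X_2-\pt_2X_1$. For an angle $s$ we set $D_s:=e^{is}\cdot\nb$. The fractional part of $t\in\R$ is $\{t\}\in[0,1)$. Triangles are closed and nondegenerate. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

\section{Entropies and entropy production}\label{sec:ent}

\begin{lemma}\label{lem:prod}
Let $\Phi$ be an even entropy. Let $u=|u|e^{i\te}$ have finite energy $E:=E_\eps(u)$. Then, for every $\vhi\in C_c^\infty(\Om)$,
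\begin{equation}\label{eq:prod}
\Big|\int_\Om\Phi(\te)\cdot\nb\vhi\Big|\le C_\Phi\big(E\|\vhi\|_\infty+\sqrt{\eps E}\,\|\nb\vhi\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi'(t)=\gamma(t)e^{it}$ with $\gamma$ real. Fix $\eta\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and put
\[
\tilde\Phi(re^{it}):=\eta(r)\big[\Phi(t)+(1-r)\,i\Phi'(t)\big].
\]
This map is smooth, even and compactly supported. Its differential at $e^{it}$ is $h\mapsto-i\gamma(t)h$, as one checks on $h=e^{it}$ and $h=ie^{it}$.

We apply the chain rule in $BV$ \cite[Theorem~3.96]{AFP}. The derivative of $\tilde\Phi(u)$ has no Cantor part since $u\in SBV$, and no jump part since $\tilde\Phi(u^+)=\tilde\Phi(u^-)$. It therefore equals $D\tilde\Phi(u)\nb_au$. As $D\tilde\Phi$ is Lipschitz and $\dv(iX)=-\curl X$, we get
\begin{equation}\label{eq:chain}
\big|\dv\tilde\Phi(u)-\gamma(\te)\curl_au\big|\le C\big|1-|u|\big|\,|\nb_au| .
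\end{equation}
Since $\curl_au=0$ and $|1-|u||\le|1-|u|^2|$, it follows that $\|\dv\tilde\Phi(u)\|_1\le CE$. In addition, $\|\tilde\Phi(u)-\Phi(\te)\|_2\le C\|1-|u|\|_2\le C\sqrt{\eps E}$. These two bounds give \eqref{eq:prod}.
\end{proof}

\section{The sawtooth entropies}\label{sec:saw}

Throughout this section $v=e^{2i\te}$ is a zero-state, and $G$, $\mu$ are given by \eqref{eq:Gmu}. For $s\in\R$ and $a<b<a+\pi$ we define
\[
f_s:=\Big\{\frac{\te-s}\pi\Big\},\qquad\chi_{a,b}:=\un_{\{\te\in[a,b)+\pi\Z\}}.
\]
These functions satisfy
\begin{equation}\label{eq:fchi}
f_{s+\pi}=f_s,\qquad f_b-f_a=\chi_{a,b}-\frac{b-a}\pi .
\end{equation}

\begin{lemma}\label{lem:kin}
For every $s\in\R$,
\begin{equation}\label{eq:kin}
D_sf_s=e^{is}\cdot G\qquad\text{in }\mathcal D'(\Om).
\end{equation}
\end{lemma}

\begin{proof}
Consider the $\pi$-periodic map
\[
\Phi_s(t):=\Big\{\frac{t-s}\pi\Big\}e^{is}+\frac{e^{i(2t-s)}}{2\pi i}.
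\]
Its distributional derivative is a real measure times $e^{it}$:
\[
\Phi_s'=\Big(\frac2\pi\cos(t-s)-\sum_{k\in\Z}(-1)^k\delta_{s+k\pi}\Big)e^{it}.
\]
Hence $\int\Phi_\sigma\,\rho(\sigma)\,d\sigma$ is an even entropy for every real $\rho\in C_c^\infty(\R)$. Take for $\rho$ a probability density on $(s-\delta,s)$ and let $\delta\downarrow0$. Since the fractional part is right-continuous, these entropies converge boundedly and everywhere to $\Phi_s$. Thus $\dv\Phi_s(\te)=0$, and by \eqref{eq:dz},
\[
D_sf_s=-\dv\Big(\frac{e^{-is}v}{2\pi i}\Big)=\operatorname{Re}\Big(e^{-is}\frac i\pi\pt v\Big)=e^{is}\cdot G.\qedhere
\]
\end{proof}

Let $T$ be a triangle with vertices $p_1,p_2,p_3$ in counterclockwise order, the indices being taken modulo $3$. Let $s_j$ be an argument of $p_{j+1}-p_j$ and let $\alpha_j$ be the interior angle at $p_j$. On the open set $\Om_T:=\{x:x+T\subset\Om\}$ we define
\[
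N_T(x):=\sum_{j=1}^3\chi_{s_j,\,s_j+\alpha_j}(x+p_j)\in\{0,1,2,3\}.
\]
A vertex $y$ of $x+T$ contributes $1$ to this sum whenever $\ell(y)$ meets the interior of $x+T$. We also set $\mu_T:=\mu*\un_{-T}\in\mathcal D'(\Om_T)$. When $\mu$ is a measure, this is the function $x\mapsto\mu(x+T)$.

\begin{lemma}\label{lem:id}
For all $a<b<a+\pi$ and every triangle $T$,
\begin{align}
D_aD_b\,\chi_{a,b}&=\sin(b-a)\,\mu&&\text{in }\mathcal D'(\Om),\label{eq:wave}\\
\mu_T&=N_T-1&&\text{in }\mathcal D'(\Om_T).\label{eq:index}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:fchi} and \eqref{eq:kin},
\[
D_aD_b\chi_{a,b}=D_aD_bf_b-D_bD_af_a=D_a(e^{ib}\cdot G)-D_b(e^{ia}\cdot G)=\sin(b-a)\curl G .
\]
For \eqref{eq:index}, we mollify the linear relations \eqref{eq:kin} and $\mu=\curl G$. By Stokes' formula, the integral of the mollified $\mu$ over $x+T$ is the circulation of the mollified $G$ along the boundary. On the $j$-th side we integrate \eqref{eq:kin} with $s=s_j$. Removing the mollification, we obtain
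\[
\mu_T=\sum_j\big[f_{s_j}(\cdot+p_{j+1})-f_{s_j}(\cdot+p_j)\big]=\sum_j\big(f_{s_{j-1}}-f_{s_j}\big)(\cdot+p_j).
\]
Now $s_{j-1}\equiv s_j+\alpha_j$ modulo $\pi$. So \eqref{eq:fchi} turns the last sum into $N_T-\sum_j\alpha_j/\pi=N_T-1$.
\end{proof}

\section{Compactness}\label{sec:comp}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Passing to a subsequence, we assume that the energies converge to their lower limit. Write $u_k=|u_k|e^{i\te_k}$ and $v_k:=e^{2i\te_k}$. Extracting again, we assume that for each $m\ge1$ the sequence $v_k^m$ has a weak-$*$ limit $b_m$ in $L^\infty(\Om)$. We set
\[
w_{m,k}:=\frac{v_k^m-b_m}m,\qquad\text{so that}\qquad|w_{m,k}|\le\frac2m .
\]

\step{Step 1. The trigonometric entropies.}
The $\C^2$-valued map
\[
\Psi_m(t):=\frac{e^{2imt}}m\binom1i+\frac{e^{2i(m+1)t}}{m+1}\binom1{-i}
\]
has derivative $4ie^{i(2m+1)t}\binom{\cos t}{\sin t}$. Its real and imaginary parts are therefore even entropies. We apply \eqref{eq:prod} to them and subtract the limit as $k\to\infty$. This gives
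\begin{equation}\label{eq:wm}
\Big|\int_\Om w_{m,k}\,\bar\pt\vhi+w_{m+1,k}\,\pt\vhi\Big|\le C_m\big(\|\vhi\|_\infty+\sqrt{\eps_k}\,\|\nb\vhi\|_2\big).
\end{equation}
By mollification, \eqref{eq:wm} holds for all complex-valued $\vhi\in H^1\cap C_c(\Om)$.

\step{Step 2. Induction on $m$.}
Fix $m\ge1$ and a real $\zeta\in C_c^\infty(\Om)$, and let $P_k:=(\pi\bar z)^{-1}*(\zeta w_{m,k})$. Then $P_k$ is continuous and $\pt P_k=\zeta w_{m,k}$. By Plancherel's identity, $\|\bar\pt P_k\|_2=\|\zeta w_{m,k}\|_2$. Moreover $P_k\to0$ locally uniformly, because $w_{m,k}\to0$ weakly-$*$ and translations of the kernel are continuous in $L^1\loc$. Taking $\vhi=\zeta\overline{P_k}$ in \eqref{eq:wm}, we find
\[
\|\zeta w_{m,k}\|_2^2=-\int_\Om\zeta w_{m+1,k}\,\overline{\bar\pt P_k}+o(1)\le\|\zeta w_{m+1,k}\|_2\,\|\zeta w_{m,k}\|_2+o(1).
\]
Thus $\limsup_k\|\zeta w_{m,k}\|_2$ is nondecreasing in $m$. It is also at most $2\|\zeta\|_2/m$, so it vanishes.

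\step{Step 3. Conclusion.}
The case $m=1$ shows that $v_k\to b_1$ in $L^2\loc(\Om)$. Hence $b_1=e^{2i\te}$ for some $\te$. The convergence also holds in $L^1(\Om)$, since $|v_k|=1$ and $\Om$ has finite area. As $|u_k|^2\to1$ in $L^2(\Om)$, we deduce that $u_k\otimes u_k\to u\otimes u$ in $L^1(\Om)$ with $u=e^{i\te}$. Letting $k\to\infty$ in \eqref{eq:prod} gives the bound on $\dv\Phi(\te)$.
\end{proof}

\begin{remark}
\upshape
The same proof covers the relaxed energies of \cite{GMPS24},
\[
\widehat E_\eps(v)=\eps\int_\Om g(v)|\nb v|^2+\frac1\eps\int_\Om W(v)+\lambda_\eps^0\|\rot v\|_1+\frac{\lambda_\eps^1}\eps\|\rot v\|_{H^{-1}}^2 .
\]
Here $v\in W^{1,1}(\Om,\C)$, the data are nonnegative, and for some $\kappa>0$ one has $g\ge\kappa$ near $\So$, $W(v)\ge\kappa\min(|1-|v||,|1-|v||^2)$ and $\max(\lambda^0_\eps,\lambda^1_\eps)\ge\kappa$. Bounded energy still forces $|v_k|\to1$ in $L^1$, so it suffices to check \eqref{eq:prod} with $E=\widehat E_\eps(v)$.

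Let $u=|u|e^{i\te}$ be a measurable square root of $v$. Choose $\eta$ so that $g\ge\kappa$ on $K:=\{z^2:|z|\in\supp\eta\}$. Both $\tilde\Phi(u)$ and $A(v):=\eta(|u|)\Phi'(\te)$ are smooth functions of $v$ supported in $K$. The computations leading to \eqref{eq:rot2} and \eqref{eq:chain}, with $\nb v/(2u)$ in the role of $\nb u$, give
\[
\big|\dv\tilde\Phi(u)-A(v)\cdot\rot v\big|\le C\un_K(v)\big|1-|v|\big|\,|\nb v|.
\]
The right-hand side has integral at most $CE$. If $\lambda^0_\eps\ge\kappa$, then $|\int\vhi A(v)\cdot\rot v|\le CE\|\vhi\|_\infty$. Otherwise this integral is at most
\[
\|\rot v\|_{H^{-1}}\|\nb(\vhi A(v))\|_2\le C\sqrt{\eps E}\,\big(\sqrt{E/\eps}\,\|\vhi\|_\infty+\|\nb\vhi\|_2\big).
\]
Since $|\tilde\Phi(u)-\Phi(\te)|^2\le CW(v)$, \eqref{eq:prod} follows.
\end{remark}

\section{Structure of zero-states}\label{sec:zero}

We keep the notation of Section~\ref{sec:saw}. The analytic part of the proof is contained in the following statement.

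\begin{proposition}\label{prop:measure}
For every zero-state, $\mu$ is a Radon measure in $\Om$.
\end{proposition}

\begin{proof}
Fix an open set $\omega\subset\subset\Om$ and $\zeta\in C_c^\infty(\Om)$ equal to $1$ near $\overline\omega$. Let $\nu:=\zeta\mu$. The constants $C$ below may depend on $\zeta$.

\step{Step 1. Growth of $\widehat\nu$.}
We claim that
\begin{equation}\label{eq:growth}
\int_{|\xi|\le R}|\widehat\nu|^2\le CR^2\qquad\text{for }R\ge1 .
\end{equation}
It is enough to treat $R=n$, an integer with $n\ge2$. Let $a_j:=j\pi/n$ and $\chi_j:=\chi_{a_j,a_{j+1}}$ for $0\le j<n$, so that $\sum_j\chi_j=1$. Every $\xi$ is orthogonal to some $e^{it}$ with $t\in[0,\pi)$. Hence the disc $\{|\xi|\le n\}$ is covered by the sets
\[
Q_j:=\big\{\xi:\ |\xi\cdot e^{ia_j}|\le\pi,\ |\xi\cdot e^{ia_{j+1}}|\le\pi\big\}.
\]
Testing \eqref{eq:wave} with $\zeta e^{-ix\cdot\xi}$ gives
\[
\sin(\pi/n)\,\widehat\nu(\xi)=\int\chi_j\,D_{a_j}D_{a_{j+1}}\big(\zeta e^{-ix\cdot\xi}\big)\,dx .
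\]
For $\xi\in Q_j$, each derivative falling on the exponential produces a factor of modulus at most $\pi$. Therefore
\[
|\widehat\nu|\le Cn\sum_{|\beta|\le2}\big|\widehat{\chi_j\pt^\beta\zeta}\big|\qquad\text{on }Q_j .
\]
By Plancherel's identity, $\int_{Q_j}|\widehat\nu|^2\le Cn^2\sum_{|\beta|\le2}\int\chi_j|\pt^\beta\zeta|^2$. Summing over $j$ proves \eqref{eq:growth}.

\step{Step 2. An $L^2$ bound on small triangles.}
Fix a triangle $T$. The divergence theorem gives
\[
|\xi|\,|\widehat{\un_T}(\xi)|\le C\sum_{j=1}^3\min\big(1,|\xi\cdot(p_{j+1}-p_j)|^{-1}\big).
\]
Since $\int_0^{2\pi}\min(1,|R\cos t|^{-2})\,dt\le C/R$ and $\widehat{\un_T}$ is bounded, it follows that
\[
\int_0^{2\pi}|\widehat{\un_T}(e^{it}\xi)|^2\,dt\le C(1+|\xi|)^{-3}.
\]
Let $0<r\le1$. We use Plancherel's identity, and then \eqref{eq:growth} with $R=2^k/r$:
\[
\int_0^{2\pi}\|\nu*\un_{-re^{it}T}\|_2^2\,dt\le Cr^4\int\frac{|\widehat\nu(\xi)|^2}{(1+r|\xi|)^3}\,d\xi\le Cr^4\sum_{k\ge0}2^{-3k}\Big(\frac{2^k}r\Big)^2\le Cr^2 .
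\]
So there is a rotated copy $T_r$ of $rT$ with $\|\nu*\un_{-T_r}\|_2^2\le Cr^2$.

\step{Step 3. From $L^2$ to $L^1$.}
For small $r$ we have $\nu*\un_{-T_r}=\mu_{T_r}$ in $\omega$. By \eqref{eq:index} this function takes integer values, so
\[
\int_\omega|\mu_{T_r}|\le\int_\omega\mu_{T_r}^2\le Cr^2\le C|T_r| .
\]
Thus the functions $\mu_{T_r}/|T_r|$ are bounded in $L^1(\omega)$. They converge to $\mu$ in $\mathcal D'(\omega)$ as $r\downarrow0$. Hence $\mu$ is a finite measure in $\omega$.
\end{proof}

The rest is plane geometry. We use twice the following standard observation.

\begin{lemma}\label{lem:lip}
Let $x,y\in B_r(x^0)$. If $\ell(x)$ and $\ell(y)$ coincide, or do not meet in $B_{2r}(x^0)$, then $|v(x)-v(y)|\le2|x-y|/r$.
\end{lemma}

\begin{proof}
If $v(x)\ne v(y)$, the two lines meet at a point $w$ with $|w-x|\ge r$. Then
\[
|x-y|\ge\dist(x,\ell(y))=|w-x|\,|\sin(\te(x)-\te(y))|\ge\frac r2\,|v(x)-v(y)|.\qedhere
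\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:measure}, the set
\[
S:=\{x\in\Om:|\mu|(\{x\})\ge1\}
\]
is locally finite. Each point of $\Om\sm S$ is the center of an open disc $D\subset\Om\sm S$ with $|\mu|(D)<1$.

\step{Step 1. Characteristics do not cross in such a disc $D$.}
Let $T$ be a triangle. For almost every $x$ with $x+T\subset D$, \eqref{eq:index} shows that $N_T(x)-1=\mu(x+T)$ is an integer of modulus less than $1$. Hence $N_T(x)=1$. By Fubini's theorem, almost every pair $(x,y)\in D^2$ therefore has the following two properties.
\begin{itemize}
\item[$\circ$] For almost every $z\in D$, the lines $\ell(x)$ and $\ell(y)$ do not both meet the interior of the triangle $xyz$.
\item[$\circ$] $y\notin\ell(x)$ and $x\notin\ell(y)$.
\end{itemize}
Suppose that for such a pair $\ell(x)$ and $\ell(y)$ meet at $w\in D$. By the second property, $x,y,w$ are not collinear. The points $z=w+\alpha(w-x)+\beta(w-y)$, with $\alpha,\beta>0$ small, then fill an open subset of $D$. For each of them $w$ is interior to $xyz$, which contradicts the first property. Thus
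\begin{equation}\label{eq:nocross}
\ell(x)\cap\ell(y)\cap D=\varnothing\qquad\text{for almost every }(x,y)\in D^2 .
\end{equation}

\step{Step 2. Proof of (i) and (ii).}
By \eqref{eq:nocross} and Lemma~\ref{lem:lip}, $v$ satisfies a Lipschitz inequality for almost every pair of points in the concentric disc of half the radius. Averaging extends this inequality to all pairs of Lebesgue points. So $v$ has a locally Lipschitz representative in $\Om\sm S$, which we use from now on. This is (i).

Now that $v$ is continuous, the pairs $(x,y)\in D^2$ whose lines cross transversally in $D$ form an open set. By \eqref{eq:nocross} this set is empty. In particular, $\ell(y)=\ell(x)$ whenever $x\in D$ and $y\in\ell(x)\cap D$. It follows that for every $x\in\Om\sm S$ the set $\{y:\ell(y)=\ell(x)\}$ is both open and closed in $\ell(x)\cap(\Om\sm S)$. This gives (ii).

\step{Step 3. Half-discs at a singular point.}
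Let $x^0$ and $r$ be as in (iii). We assume $x^0=0$ and write $U:=B_{2r}(0)$. For $x\in U\sm\{0\}$, we call \emph{leaf} of $x$ the connected component of $x$ in $\ell(x)\cap(U\sm\{0\})$. It is either a radius of $U$ or a chord avoiding $0$. By (ii), two leaves are equal or disjoint. We claim:
\begin{quote}
If the leaf of $x$ is a chord, then $x$ lies in an open half-disc $H$ of $U$ which contains no radial leaf and whose two bounding radii are leaves.
\end{quote}
Indeed, the leaf $C_k$ of $x/k$ is a chord for each $k\ge1$, since a radius through $x/k$ contains $x$. Along a subsequence, the lines $\ell(x/k)$ converge to a line $\ell_0$ through $0$. Each $y\in\ell_0\cap(U\sm\{0\})$ is a limit of points of $C_k$, so $\ell(y)=\ell_0$ by continuity. The two radii in $\ell_0$ are thus leaves. Consequently all the chords $C_k$ lie in the component $H$ of $U\sm\ell_0$ which contains $x$.

Consider any radius in $H$. For large $k$ in the subsequence, the line it spans meets $\ell(x/k)$ at a point close to $0$. This point belongs to $C_k\subset H$, hence to the radius. So the radius is not a leaf, and the claim is proved.

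\step{Step 4. Proof of (iii).}
If all the leaves are radii, we are in case (a). Otherwise, let $H$ be given by Step~3. For $y\in\overline H\cap(U\sm\{0\})$, the segment $\ell(y)\cap U$ is either a leaf contained in $H$ or the diameter bounding $H$. These segments are pairwise equal or disjoint. By Lemma~\ref{lem:lip}, $v$ is $(2/r)$-Lipschitz in $\overline H\cap B'$.

To reach case (b), it remains to see that all the leaves in the opposite half-disc $-H$ are radii. Suppose that one of them is a chord. Step~3 provides a half-disc containing it, and the bounding radii of this half-disc are leaves. Neither of them lies in $H$, so the half-disc is $-H$. Then all the segments $\ell(y)\cap U$, $y\in U\sm\{0\}$, are pairwise equal or disjoint. Hence $v$ is Lipschitz in $B'$ and $G$ is bounded near $0$. For $\vhi\in C_c^\infty(\R^2)$ with $\vhi(0)=1$, we get
\[
|\mu(\{0\})|=\lim_{\delta\downarrow0}\big|\langle\curl G,\vhi(\cdot/\delta)\rangle\big|\le\lim_{\delta\downarrow0}C\delta=0 .
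\]
This contradicts $0\in S$, and (iii) follows.

\step{Step 5. The unoriented curl vanishes.}
By (iii), $|\nb v|\le C/|x-x^0|$ near each $x^0\in S$. Together with (i), this gives $v\in W^{1,p}\loc(\Om)$ for all $p<2$. Near any point of $\Om\sm S$ we can choose $\te$ Lipschitz. Then $u=e^{i\te}$ satisfies $\curl u=u\cdot\nb\te=0$ almost everywhere, by (ii). In view of \eqref{eq:rot2}, $\rot v=0$ almost everywhere in $\Om$.
\end{proof}

\begin{thebibliography}{DKMO01}

\bibitem[AP14]{AP14} R.~Alicandro and M.~Ponsiglione. Ginzburg--Landau functionals and renormalized energy: a revised $\Gamma$-convergence approach. \emph{J. Funct. Anal.} 266 (2014), 4890--4907.

\bibitem[ADM99]{AdLM99} L.~Ambrosio, C.~De~Lellis and C.~Mantegazza. Line energies for gradient vector fields in the plane. \emph{Calc. Var. Partial Differential Equations} 9 (1999), 327--355.

\bibitem[AFP00]{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara. \emph{Functions of bounded variation and free discontinuity problems}. Oxford University Press, 2000.

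\bibitem[Bec87]{Beck87} J.~Beck. Irregularities of distribution. I. \emph{Acta Math.} 159 (1987), 1--49.

\bibitem[BCT97]{BCT97} L.~Brandolini, L.~Colzani and G.~Travaglini. Average decay of Fourier transforms and integer points in polyhedra. \emph{Ark. Mat.} 35 (1997), 253--275.

\bibitem[DKMO01]{DKMO01} A.~DeSimone, R.~V. Kohn, S.~M\"uller and F.~Otto. A compactness result in the gradient theory of phase transitions. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 131 (2001), 833--844.

\bibitem[GMPS24]{GMPS24} M.~Goldman, B.~Merlet, M.~Pegon and S.~Serfaty. Compactness and structure of zero-states for unoriented Aviles--Giga functionals. \emph{J. Inst. Math. Jussieu} 23 (2024), 941--982. arXiv:2112.04959.

\bibitem[GLPS88]{GLPS88} F.~Golse, P.-L. Lions, B.~Perthame and R.~Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem[JOP02]{JOP02} P.-E. Jabin, F.~Otto and B.~Perthame. Line-energy Ginzburg--Landau models: zero-energy states. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 1 (2002), 187--202.

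\bibitem[JP01]{JP01} P.-E. Jabin and B.~Perthame. Compactness in Ginzburg--Landau energy by kinetic averaging. \emph{Comm. Pure Appl. Math.} 54 (2001), 1096--1109.

\bibitem[JK00]{JK00} W.~Jin and R.~V. Kohn. Singular perturbation and the energy of folds. \emph{J. Nonlinear Sci.} 10 (2000), 355--390.

\bibitem[LLP24]{LLP24} X.~Lamy, A.~Lorent and G.~Peng. On regularity and rigidity of $2\times2$ differential inclusions into non-elliptic curves. arXiv:2404.02121.

\bibitem[LT26]{LT26} X.~Lamy and R.~Tione. Hyperbolic regularization effects for degenerate elliptic equations. arXiv:2601.04753.

\bibitem[LP18]{LP18} A.~Lorent and G.~Peng. Regularity of the eikonal equation with two vanishing entropies. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 481--516.

\bibitem[Mur78]{Murat78} F.~Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} 5 (1978), 489--507.

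\bibitem[\v{S}ve93]{Sverak93} V.~\v{S}ver\'ak. On Tartar's conjecture. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 10 (1993), 405--412.

\end{thebibliography}

\end{document}
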